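# Transfer Learning under Posterior Drift: Optimal Polynomial-Time Rate and Adaptive Classifier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Labels collected for a related task are useful only to the extent that an algorithm can exploit them. Minimax theory measures the information in a source sample but does not ask whether it can be extracted. We study this question for nonparametric classification under posterior drift, when the target regression function is a sum of Hölder functions of disjoint blocks, each containing at most $r$ of the $d$ covariates.

The minimax rate is shown to be that of an $r$-dimensional problem. We construct an adaptive polynomial-time classifier for which the source data behave as if the dimension were $\max\{r,d/2\}$. Under hardness assumptions for sparse noisy linear equations, we prove that this exponent is optimal, and we determine the optimal polynomial-time exponent for all pairs of sample sizes. With blocks of unequal size, the two samples together can be polynomially more useful than either one alone, although this never happens for the minimax rate. For high-dimensional linear regression functions, the source data improve the minimax rate but give no polynomial improvement to any efficient classifier.

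## 1. Introduction

Accurate labels are expensive, while labels from crowd workers, older studies or automatic annotators are often plentiful. A central task of transfer learning is to say how many observations from the target distribution $Q$ can be replaced by observations from such a source distribution $P$.

One line of work answers this question under covariate shift or through general transfer exponents (Kpotufe and Martinet, 2021; Hanneke and Kpotufe, 2019). A second line treats posterior drift, where the regression functions $\eta_P$ and $\eta_Q$ differ. Cai and Wei (2021) assume that $\eta_P-\frac12$ and $\eta_Q-\frac12$ have the same sign and that $|\eta_P-\frac12|\gtrsim|\eta_Q-\frac12|^\gamma$. For $\beta$-Hölder $\eta_Q$ on $[0,1]^d$ and margin exponent zero, their minimax rate is $S(d)\wedge T(d)$. Here, for sample sizes $n_P$ and $n_Q$,

$$S(D)=n_P^{-\frac{\beta}{2\gamma\beta+D}},\qquad T(D)=n_Q^{-\frac{\beta}{2\beta+D}}$$

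denote the source rate and the target rate in dimension $D$. The theory has since been extended to more flexible and to unreliable sources (Reeve, Cannings and Samworth, 2021; Fan, Gao and Klusowski, 2025).

These rates are slow unless $d$ is small. The classical remedy is to assume structure. If $\eta_Q$ is additive, least squares on the $Q$-data attains $T(1)$ up to a logarithm, whatever $d$ is (Stone, 1985). It is then natural to hope that the $P$-data yield $S(1)$. The difficulty is that $\eta_P$ inherits only the decision boundary of $\eta_Q$, and need be neither additive nor smooth.

We show that this hope is statistically correct and computationally false. For additive $\eta_Q$ and $d\ge4$, the minimax rate is

$$\Big(n_P^{\frac{2\beta+1}{2\gamma\beta+1}}+n_Q\Big)^{-\frac{\beta}{2\beta+1}},$$

whereas the best rate attainable in polynomial time is, up to a subpolynomial factor,

$$\Big(n_P^{\frac{2\beta+1}{2\gamma\beta+d/2}}+n_Q\Big)^{-\frac{\beta}{2\beta+1}}.\tag{1}$$

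The upper bound in (1) is unconditional. The lower bound holds for all polynomial-time classifiers under the sparse learning parity with noise (LPN) assumption over prime fields. Thus half of the curse of dimensionality returns, and it affects only the source. This happens even if every source label is at least as clean as the corresponding target label.

Equation (1) is a special case of a formula for arbitrary blocks of covariates. That formula shows a second phenomenon: target observations that are statistically redundant can be what makes the source data usable.

Computational limits are known for related problems. Daniely, Linial and Shalev-Shwartz (2013), building on Hazan, Kale and Shalev-Shwartz (2012), found a gap for agnostic learning of halfspaces over sparse vectors. Barak and Moitra (2016) linked tensor completion to the refutation of random XOR formulas. Learning halfspaces under Massart noise is hard in high dimension (Chen, Koehler, Moitra and Yau, 2020; Diakonikolas, Kane, Manurangsi and Ren, 2022). These results do not give nonparametric rates, and their learners have no second sample from an easy target problem. Within transfer learning, Chen and Feng (2026) prove a limitation of weighted support vector machines, and Xiang, Zhou and Yang (2026) study a statistical synergy between the two samples. To our knowledge, no optimal polynomial-time rate below the minimax benchmark has previously been established under posterior drift.

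Section 2 formulates the problem. Section 3 gives the minimax rate, and Section 4 the optimal polynomial-time rate. The adaptive classifier is constructed in Section 5. Section 6 treats linear regression functions, and Section 7 discusses what remains open. The theorems are proved in Section 8 and the technical lemmas in the Supplement.

## 2. Problem Formulation

### 2.1 Notation and definitions

Labels take values in $\{-1,1\}$. We observe independent i.i.d. samples of sizes $n_P$ from $P$ and $n_Q$ from $Q$, with $n=n_P+n_Q\ge2$. Write $f=2\eta_Q-1$, $g=2\eta_P-1$ and $h^*=\operatorname{sign}f$. The excess risk of a classifier $h$ is

$$\mathcal E_Q(h)=\int|f|\,\mathbb I\{h\ne h^*\}\,dQ_X .$$

Constants $C,c>0$ may depend on the model parameters but not on $n_P,n_Q$. A rate computed from an empty sample is $+\infty$. A number is *dyadic* if it is an integer power of two. At *resolution* $N$, a unit cube is divided into cells of side $1/N$. The symbols $\varepsilon_i$ denote independent uniform signs.

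### 2.2 Posterior drift with additive structure

The coordinates of $x\in[0,1]^d$ are partitioned into known blocks $x_{(1)},\dots,x_{(k)}$ of sizes $r_1,\dots,r_k$. Let $r=\max_jr_j$.

**Definition 1 (Block-Additive Class).** For $0<\beta\le1$, the class $\mathcal F$ consists of the functions $f(x)=\sum_jf_j(x_{(j)})$ with $|f|\le1$ and $|f_j(u)-f_j(v)|\le C_\beta\|u-v\|_\infty^\beta$.

**Definition 2 (Parameter Spaces).** For $\gamma>0$ and $C_0\ge1$, the space $\Pi$ consists of the pairs $(P,Q)$ with $f\in\mathcal F$, $Q_X\le C_0P_X$ and

$$g\cdot\operatorname{sign}f\ \ge\ C_\gamma|f|^\gamma\qquad P_X\text{-almost surely}.\tag{2}$$

In the subspace $\Pi_{\rm ind}$, the blocks are independent under $Q_X$ and have densities at least $\mu_-\in(0,1]$. In $\Pi_{\rm unif}\subset\Pi_{\rm ind}$, both $P_X$ and $Q_X$ are uniform.

Condition (2) is the relative signal condition of Cai and Wei (2021). The space $\Pi_{\rm unif}$ also satisfies their strong density assumption. No margin condition is imposed.

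### 2.3 Computational model

A classifier is *polynomial-time* if it computes $\hat h(x)$ from the two samples and the query $x$ in time polynomial in $n$. It may be randomized, and it reads real inputs to finitely many digits.

Let $q$ be a prime and let $\sigma$ be uniform on $\mathbb F_q^N$. A *$d'$-sparse equation with bias $\rho$* consists of a uniform $d'$-subset $I\subset[N]$, independent uniform nonzero coefficients $(u_i)_{i\in I}$, and a right-hand side. The right-hand side equals $\sum_{i\in I}u_i\sigma_i$ with probability $\rho$ and is uniform otherwise.

**Hypothesis H($\nu$), $\nu\ge0$.** Fix any prime $q$, any $d'\ge3$ and any $\delta>0$. Consider $N^{d'/2+2\nu-\delta}$ independent equations with a common $\sigma$. Every sequence of randomized circuits of size polynomial in $N$ distinguishes bias $N^{-\nu}/2$ from bias $0$ with advantage tending to zero.

**Remark 1.** H(0) is the sparse LPN assumption with constant noise. It goes back to Feige (2002) and Alekhnovich (2003), and is used over general fields by, for example, Dao, Ishai, Jain and Lin (2023). Evidence for the exponent $d'/2$ is given by Kothari, Mori, O'Donnell and Witmer (2017) and Kocurek and Manohar (2025). For $\nu>0$, H($\nu$) is the weak-signal version, whose binary analogue is formulated by Bresler and Harbuzova (2026). It is less well studied than H(0), and we say where it is needed.

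## 3. Minimax Rate of Convergence

Since $g$ has no structure, it cannot be estimated at a useful rate. We instead let a family of abstaining experts bet on the source labels. The construction adapts sleeping experts (Blum and Mansour, 2007) and the update of Cesa-Bianchi, Mansour and Stoltz (2007). Here and in Section 5, $(X_i,Y_i)$ denote the $P$-data, and $0/0=1/2$.

- **Step 1.** For $s=\frac12,\frac14,\dots$, down to the first value below $S(r)$, take a minimal $s$-net $\mathcal F_s$ of $\mathcal F$ in the supremum norm. Each $u\in\mathcal F_s$ defines an expert $e=\operatorname{sign}(u)\mathbb I\{|u|>2s\}$. It has stake $\lambda_e=(1\wedge C_\gamma s^\gamma)/2$ and initial wealth $W_e=s/|\mathcal F_s|$.
- **Step 2.** For $i=1,\dots,n_P$, put $A_\pm(x)=\sum_{e:\,e(x)=\pm1}\lambda_eW_e$ and $p_i=A_+/(A_++A_-)$. Let $\ell_{i,e}(x)$ equal $1-p_i(x)$, $p_i(x)$ or $0$ according as $e(x)$ equals $1$, $-1$ or $0$. Multiply each $W_e$ by $1+\lambda_eY_i\,e(X_i)\ell_{i,e}(X_i)$.
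- **Step 3.** Classify $x$ as $1$ if and only if $n_P^{-1}\sum_ip_i(x)\ge\frac12$.

The same procedure can be run on the $Q$-data, with $\gamma=C_\gamma=1$. The better of the two is optimal.

**Theorem 3.1 (Minimax Rate).** *Over each of $\Pi$, $\Pi_{\rm ind}$ and $\Pi_{\rm unif}$,*

$$\inf_{\hat h}\sup_{(P,Q)}\mathbb E\,\mathcal E_Q(\hat h)\asymp R_{\rm stat}:=S(r)\wedge T(r).$$

A single block gives the rate of Cai and Wei (2021) for margin exponent zero. The procedure above uses exponentially many experts, and the next section shows that in general no polynomial-time procedure can replace it.

## 4. Optimal Rate in Polynomial Time

For $l=0,\dots,r-1$, define

$$D_l=\max\Big\{r,\ \frac12\sum_{j:\,r_j>l}r_j\Big\},$$

so that $D_0=\max\{r,d/2\}$. Let

$$R_{\rm poly}=S(D_0)\ \wedge\ T(r)\ \wedge\ \min_{1\le l<r}\big[S(D_l)\vee T(l)\big].\tag{3}$$

The $l$th term describes a division of labor. The $Q$-data estimate the components with at most $l$ variables, and the $P$-data handle the rest. If all blocks have the same size, then $R_{\rm poly}=S(D_0)\wedge T(r)$.

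**Theorem 4.1 (Upper Bound).** *Let $d\ge4$. The polynomial-time classifier $\hat h_a$ of Section 5, which uses no model parameter other than the blocks, satisfies*

$$\sup_{\Pi}\mathbb E\,\mathcal E_Q(\hat h_a)\le C(\log n)^3\,[S(D_0)\wedge T(r)],\qquad \sup_{\Pi_{\rm ind}}\mathbb E\,\mathcal E_Q(\hat h_a)\le C(\log n)^3R_{\rm poly}.$$

*If $f\in\mathcal F$ and $P$ is arbitrary, then $\mathbb E\,\mathcal E_Q(\hat h_a)\le C\sqrt{\log n}\;T(r)$.*

**Theorem 4.2 (Lower Bound).** *Let $\hat h$ be any polynomial-time classifier and let $\epsilon>0$. For all $n_P,n_Q$ with $n$ sufficiently large,*

$$\sup_{(P,Q)}\mathbb E\,\mathcal E_Q(\hat h)\ge n^{-\epsilon}R_{\rm poly},$$

*where the supremum is (a) over $\Pi$, assuming* H(0)*, or (b) over $\Pi_{\rm unif}$, assuming* H($\gamma\beta$)*.*

For $d\ge4$ the two theorems identify the optimal exponent on $\Pi$ under H(0), whenever the blocks have equal size or $n_Q=0$. Under H($\gamma\beta$) they identify it on $\Pi_{\rm ind}$ and $\Pi_{\rm unif}$, for all blocks and all sample sizes. Several consequences deserve mention.

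- **A phase transition.** With source data only, the minimax exponent is attainable in polynomial time if and only if one block contains at least half of the covariates. The model of Cai and Wei has a single block, so it shows no gap.

- **Effective sample size.** Take an additive model with $d=20$ and $\beta=\gamma=C_\gamma=1$. Statistically, $n_P$ source observations are worth $n_P$ target observations. To an efficient classifier they are worth $n_P^{1/4+o(1)}$ in the worst case.

- **Synergy.** Keep these parameters, but merge two covariates into one block and let $n_Q=n_P^{3/4}$. On $\Pi_{\rm unif}$, the optimal polynomial-time rate is $n_P^{-1/12}$ from the $P$-data alone and $n_P^{-3/16}$ from the $Q$-data alone. From both it is $n_P^{-1/4}$. This is the minimax rate, which unlimited computation attains without any $Q$-data.

## 5. Data-driven Adaptive Classifier

The classifier replaces the experts of Section 3 by a semidefinite relaxation. We first give a general rule that turns a relaxation into a classifier.

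### 5.1 From a potential to a classifier

Let $\Phi:\mathbb R^{n_P}\to[0,\infty)$ be convex and nondecreasing in each coordinate. It may depend on $X_1,\dots,X_{n_P}$ but not on the source labels. Define

$$\Phi_i(z_1,\dots,z_i)=\mathbb E_\varepsilon\Phi(z_1,\dots,z_i,\varepsilon_{i+1},\dots,\varepsilon_{n_P}),\qquad a_i(z)=\tfrac12\big[\Phi_i(z_{<i},1)-\Phi_i(z_{<i},-1)\big]\ge0 .$$

> **Algorithm 1 (the classifier $\hat h_P$).** Input: a query $x$.
> 1. Draw $I$ uniformly from $[n_P]$ and replace $X_I$ by $x$.
> 2. For $i=1,\dots,I$, compute estimates $\hat a_i^\pm\ge0$ of $a_i(z^\pm)$ with mean absolute error at most $1/n_P$, and put $p_i=\hat a_i^+/(\hat a_i^++\hat a_i^-)$. If $i<I$, set $z_i^+=Y_i(1-p_i)$ and $z_i^-=-Y_ip_i$.
> 3. Output $1$ with probability $p_I$, and $-1$ otherwise.

The averaging over future signs is the random playout of Cesa-Bianchi and Shamir (2011) and Rakhlin, Shamir and Sridharan (2012). That refutation can yield learning is also the theme of Kothari and Livni (2018). Running two nonnegative potentials against each other lets us recover the Bayes label itself, rather than only a small source risk.

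### 5.2 The potential

Let $U_1,U_2,U_3$ be disjoint finite sets. A *pseudo-moment vector* is a family $(y_A)$, indexed by the subsets of $U_1\cup U_2\cup U_3$ of size at most four, such that $y_\emptyset=1$ and the matrix $(y_{A\triangle A'})_{|A|,|A'|\le2}$ is positive semidefinite. These vectors form a convex set. The set contains the moments of every distribution on signs. In particular, for any functions $t_1,t_2,t_3$ with values in $[-1,1]$, it contains a vector with $y_{abc}=t_1(a)t_2(b)t_3(c)$ on $U_1\times U_2\times U_3$.

Split the $Q$-data into two halves. Consider all triples $\iota=(l,N,s)$ with $0\le l<r$, dyadic $N\ge1$ such that $N^{D_l}\le n_P$, and dyadic $s\in[1/n_P,1]$. For each triple proceed as follows.

- **Offset.** For each block with $r_j\le l$, let $\hat f_{j,N}$ be the histogram regression of the label on $x_{(j)}$ at resolution $N$. It is computed from the first half of the $Q$-data and set to zero on empty cells. Put $o(x)=\lfloor s^{-1}\sum_{r_j\le l}\hat f_{j,N}(x_{(j)})\rfloor$. With $J=2n_P$, let $m_1,\dots,m_{2J}$ be the functions $\cos(2\pi\omega o/J)$ and $\sin(2\pi\omega o/J)$, $0\le\omega<J$.

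- **Grouping.** Divide the blocks with $r_j>l$ into three groups, each of total size at most $D_l$. To do so, take a maximal initial segment of total size at most $D_l$, then the next block, then the remainder. Let $U_1,U_2,U_3$ be the sets of cells of the three groups at resolution $N$, where an empty group has one cell. Let $(a_i,b_i,c_i)$ be the cells containing $X_i$.

- **Relaxation.** Let $\Phi_\iota(z)$ be the maximum of $\sum_iz_i\xi_i$ over pseudo-moment vectors $y^1,\dots,y^{2J}$, subject to
$$\xi_i=\frac1{2J}\sum_{t=1}^{2J}m_t(X_i)\,y^t_{a_ib_ic_i}\ \ge\ 0\qquad\text{for all }i.$$

Algorithm 1 is run with

$$\Phi=\sum_{\iota}(n_PN^{D_l})^{-1/2}\,\Phi_\iota .$$

This function is convex, nonnegative and nondecreasing.

Each $\Phi_\iota$ is a bounded semidefinite program of polynomial size. Its feasible set contains a ball of inverse-polynomial radius: set all nonconstant moments to zero, except for a small positive value of $y_{abc}$ in the copy whose multiplier is $\cos0$. The ellipsoid method and Monte Carlo averaging therefore produce $\hat a_i^\pm$ in polynomial time.

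### 5.3 Combining the two samples

For each dyadic $N\ge1$ with $N^r\le n_Q$, fit least squares on the first half of the $Q$-data, over the block-additive functions whose components are constant on cells of resolution $N$. Let $\hat h_N$ be the sign of the fit.

Fix the random seed of $\hat h_P$, and evaluate all the classifiers on the second half, of size $n''=\lfloor n_Q/2\rfloor$. Put $u=\sqrt{(\log n)/n''}$. If the best $\hat h_N$ has validation error below that of $\hat h_P$ by more than $2u$, let $\hat h_a$ be this $\hat h_N$. Otherwise let $\hat h_a=\hat h_P$. If $n_Q<2$ we use $\hat h_P$, and if $n_P<2$ we take $\hat h_P\equiv1$.

## 6. Linear Regression Functions

Let the covariates lie in the unit ball of $\mathbb R^n$. Define $\Pi_{\rm lin}$ like $\Pi$, but with $f(x)=\langle w,x\rangle$ and $\|w\|\le1$. This is the basic model for classification on top of a fixed feature map. Here the loss from computation is total.

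**Theorem 6.1.** *The minimax excess risk over $\Pi_{\rm lin}$ is of order $(n_P^{2/(\gamma+1)}+n_Q)^{-1/4}$. Under* H(0)*, for every polynomial-time $\hat h$, every $\epsilon>0$ and all sufficiently large $n$,*

$$\sup_{\Pi_{\rm lin}}\mathbb E\,\mathcal E_Q(\hat h)\ge n^{-\epsilon}(1+n_Q)^{-1/4}.$$

Averaged projected stochastic gradient descent for the squared loss attains $(1+n_Q)^{-1/4}$ from the $Q$-data alone. In the worst case, therefore, no efficient classifier gains a polynomial factor from a source sample of any polynomial size.

## 7. Discussion

Under posterior drift, the value of a source sample depends on the computation available. A structural assumption that makes the target problem easy can leave the source problem hard, and a few target labels can remove that hardness.

The results have limits. The computational lower bounds are conditional and are sharp only up to a factor $n^{o(1)}$. For unequal blocks and dependent covariates, our upper and lower bounds need not match. The classifier of Section 5 runs in polynomial time but is not practical.

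The optimal polynomial-time rate remains open for a positive margin exponent, for $\beta>1$ and for overlapping blocks. Finally, the hard source distributions below are not monotone transformations of $\eta_Q$. Our lower bounds say nothing about that narrower model.

## 8. Proofs

We use the bump $\Lambda(v)=1\wedge3\operatorname{dist}_\infty(v,\partial[0,1]^{r_j})$ on a unit cube. It is 3-Lipschitz, vanishes on the boundary, and equals one on $[\frac13,\frac23]^{r_j}$. Write $\Lambda_j(x)$ for its rescaling to the cell of resolution $N$ that contains $x_{(j)}$. A function with oscillation at most $A$ and Lipschitz constant at most $3NA$ has $\beta$-Hölder constant at most $3AN^\beta$.

### 8.1 Proof of Theorem 3.1

*Upper bound.* It suffices to prove the bound $CS(r)$, since the bound $CT(r)$ is the case $P=Q$, $\gamma=C_\gamma=1$.

At step $i$, the total wealth changes by $Y_i[A_+(1-p_i)-A_-p_i](X_i)=0$. Hence every $W_e$ stays at most one.

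Fix $s$, and let $e$ come from some $u\in\mathcal F_s$ with $\|u-f\|_\infty\le s$. On $\{e\ne0\}$ we have $e=h^*$ and $|f|>s$, so $eg\ge2\lambda_e$. Take the logarithm of the final wealth and use $\log(1+v)\ge v-v^2$ for $|v|\le\frac12$. This gives

$$\lambda_e^2\sum_i\mathbb E\int\ell_{i,e}\,dP_X\le\log\frac{|\mathcal F_s|}{s}\le Cs^{-r/\beta},$$

by the standard entropy bound for Hölder balls.

The set $\{|f|>3s\}$ is contained in $\{e\neq0\}$, and there an error forces $n_P^{-1}\sum_i\ell_{i,e}\ge\frac12$. Thus

$$\mathbb E\,P_X(|f|>3s,\ \hat h\ne h^*)\le Cs^{-2\gamma-r/\beta}/n_P .$$

Summing over the bands $\{3s<|f|\le6s\}$ yields

$$\mathbb E\,\mathcal E_Q(\hat h)\le3S(r)+C\sum_ss^{1-2\gamma-r/\beta}/n_P\le CS(r),$$

because the exponent of $s$ is negative.

*Lower bound.* Let $N=\lceil R_{\rm stat}^{-1/\beta}\rceil$ and $\tau=cN^{-\beta}$, and take a block $j$ of size $r$. Let $f=\pm\tau\Lambda_j$, with an arbitrary sign on each of the $N^r$ cells of that block, and let $g=C_\gamma\operatorname{sign}(f)|f|^\gamma$. With uniform covariates, these pairs belong to $\Pi_{\rm unif}$ for small $c$.

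Changing one sign changes the law of the data by a Kullback–Leibler divergence of at most $C(n_P\tau^{2\gamma}+n_Q\tau^2)N^{-r}$. This is at most $\frac12$ for small $c$. Under the two signs, the excess risks of any classifier on that cell sum to at least $3^{-r}\tau N^{-r}$. Assouad's lemma gives a lower bound of order $\tau$. ∎

### 8.2 Proof of Theorem 4.1

We first state two lemmas.

**Lemma 8.1 (Playout Bound).** *Suppose that $\mathbb E_\varepsilon\Phi(\varepsilon)\le A$ for all values of the covariates. Let $\xi_+,\xi_-$ be fixed nonnegative functions such that $\sum_iz_i\xi_\pm(X_i)\le W\Phi(z)$ for all $z$ and all values of the covariates. Then*

$$\mathbb E\int g\,\big(\xi_+\mathbb I\{\hat h_P=-1\}-\xi_-\mathbb I\{\hat h_P=1\}\big)\,dP_X\le\frac{2W(A+1)}{n_P}.$$

**Lemma 8.2 (Complexity of the Relaxation).** *Let $M_t=|U_t|$. Suppose that $M_1,M_2,M_3\le H\le m$, that $M_1M_2M_3\le H^2$, and that $m\ge2$. For any $m$ triples $(a_i,b_i,c_i)$, with repetitions allowed,*

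$$\mathbb E\max_y\sum_{i=1}^m\varepsilon_i\,y_{a_ib_ic_i}\le C\sqrt{mH}\,\log m ,$$

*where $y$ ranges over pseudo-moment vectors.*

Lemma 8.2 is a semirandom refutation bound in the style of Abascal, Guruswami and Kothari (2021) and Hsieh, Kothari and Mohanty (2023). We prove it in the form needed here.

**The source classifier.** Condition on the $Q$-data. Drop the constraints $\xi_i\ge0$, remove the multipliers $|m_t|\le1$ by the contraction principle, and apply Lemma 8.2 with $H=N^{D_l}$. This gives $\mathbb E\Phi_\iota(\varepsilon)\le C\sqrt{n_PN^{D_l}}\log n$. There are $O(\log^2n)$ triples, so we may take $A=C\log^3n$.

Fix $l$, where $l=0$ on $\Pi$ and $l$ is arbitrary on $\Pi_{\rm ind}$. For a large constant $C_1$, put

$$s_*=C_1\big[S(D_l)\vee\sqrt{\log n}\,T(l)\big],$$

omitting the second term when $l=0$. We may assume that $s_*\le1$ and that $n_P$ is large, since otherwise the bound to be proved is trivial. For dyadic $s\in[s_*,1]$, let $N=N(s)$ be the least dyadic integer with $N^{-\beta}\le s$. Then $N\le2s^{-1/\beta}$, and $(l,N,s)$ is one of the triples used by the algorithm.

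Suppose $l\ge1$. By independence of the blocks, $\mathbb E_Q[Y\mid X_{(j)}]=f_j+c_j$ for a constant $c_j$. Moreover $n_QN^{-2\beta-l}$ exceeds a large multiple of $\log n$. Apply Chernoff's bound to the cell counts and Hoeffding's bound to the cell means. With probability at least $1-C/n$,

$$\|\hat f_{j,N(s)}-f_j-c_j\|_\infty\le(1+C_\beta)s\qquad\text{for all such }s\text{ and all }j\text{ with }r_j\le l.$$

We work on this event, which is vacuous when $l=0$.

Approximate the remaining components by their values at cell corners, absorb the constants $c_j$, and round to multiples of $s$. We obtain integer-valued functions $F_1,F_2,F_3$ on $U_1,U_2,U_3$ such that

$$F=o+F_1+F_2+F_3\qquad\text{satisfies}\qquad\|sF-f\|_\infty\le\kappa s,$$

where $\kappa=\lceil k(1+C_\beta)\rceil+4$.

Let $v$ be an integer with $\kappa<|v|\le5\kappa+2$, and put $G=F_1+F_2+F_3-v$. Since $|F-v|\le n_P+6\kappa+2<J$,

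$$\mathbb I\{F=v\}=\frac1J\sum_{\omega=0}^{J-1}\Big[\cos\frac{2\pi\omega o}J\cos\frac{2\pi\omega G}J-\sin\frac{2\pi\omega o}J\sin\frac{2\pi\omega G}J\Big].$$

By the addition formulas, the cosine and the sine of $2\pi\omega G/J$ are each a sum of four products $t_1(a)t_2(b)t_3(c)$ with factors in $[-1,1]$. Hence $\xi_i=\frac18\mathbb I\{F(X_i)=v\}$ is feasible for $\Phi_\iota$.

On $\{F=v\}$ we have $\operatorname{sign}(v)f\ge s$, and so $\operatorname{sign}(v)g\ge C_\gamma s^\gamma$. Apply Lemma 8.1 with $W=8\sqrt{n_PN^{D_l}}$, taking one of $\xi_\pm$ equal to $\mathbb I\{F=v\}$ and the other equal to zero. We get

$$\mathbb E\,P_X(F=v,\ \hat h_P\ne h^*)\le Cs^{-\gamma}\sqrt{N^{D_l}/n_P}\,\log^3n .$$

The sets $\{F=v\}$ cover the band $\{(2\kappa+1)s<|f|\le2(2\kappa+1)s\}$. Summing over the bands,

$$\mathbb E\,\mathcal E_Q(\hat h_P)\le Cs_*+\frac Cn+\frac{C\log^3n}{\sqrt{n_P}}\sum_{s\ge s_*}s^{\,1-\gamma-D_l/(2\beta)}.$$

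Since $d\ge4$, we have $D_l\ge2$, so the exponent of $s$ is negative. Also $s_*\ge S(D_l)$ and $n_P^{-1/2}=S(D_l)^{\gamma+D_l/(2\beta)}$. The last term is therefore at most $CS(D_l)\log^3n$. This proves the bound $CS(D_0)\log^3n$ on $\Pi$, and the bound $C[S(D_l)\vee T(l)]\log^3n$ on $\Pi_{\rm ind}$ for $1\le l<r$.

**The combination.** Theorem 11.3 of Györfi, Kohler, Krzyżak and Walk (2002) concerns truncated least squares over a linear space of dimension $K$, with $m$ bounded responses and an arbitrary design distribution. It bounds the expected squared $L_2$ error by $CK(1+\log m)/m$ plus eight times the squared approximation error. Take $K\le kN^r$ and $N\asymp n_Q^{1/(2\beta+r)}$. Since $\mathcal E_Q(\operatorname{sign}\hat f)\le\|\hat f-f\|_{L_2(Q_X)}$, this gives

$$\min_N\mathbb E\,\mathcal E_Q(\hat h_N)\le C\sqrt{\log n}\,T(r).$$

By Hoeffding's inequality, with probability at least $1-C/n$ all validation errors are within $u$ of the true errors. On that event the selection rule gives

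$$\mathcal E_Q(\hat h_a)\le\min\Big\{\mathcal E_Q(\hat h_P),\ \min_N\mathcal E_Q(\hat h_N)+4u\Big\}.$$

Finally, $u\le C\sqrt{\log n}\,T(r)$ and $1/n\le R_{\rm poly}$. All three claims follow. ∎

### 8.3 Proof of Theorem 4.2

Call a collection of blocks *active*. Number the active blocks $1,\dots,k'$, let $d'$ be their total size, and assume that $d'>2r_j$ for each active $j$. For a prime $q$, put $\epsilon_0=1/(q-1)$. Define $\chi$ on $\mathbb F_q$ by $\chi(0)=1$ and $\chi(v)=-\epsilon_0$ for $v\neq0$.

**Lemma 8.3 (A Hidden Product).** *Assume* H($\nu$)*, and let $\delta>0$, $\rho=(d'N)^{-\nu}/2$ and $m=\lceil N^{d'/2+2\nu-\delta}\rceil$. There are two laws for pairs $(I_e,Z_e)_{e\le m}$ that polynomial-size circuits distinguish only with vanishing advantage. Under both, the $I_e=(i_{e1},\dots,i_{ek'})$ are independent uniform cells of the active coordinates, and $|Z_e|\le1/\rho$.*

- *Planted law: there are independent uniform $\sigma_{j,i}\in\mathbb F_q$, one for each cell $i$ of each active block $j$. Given $\sigma$, the pairs are i.i.d., $I_e$ is uniform, and $\mathbb E[Z_e\mid\sigma,I_e]=\prod_j\chi(\sigma_{j,i_{ej}})$.*
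- *Null law: the $Z_e$ are i.i.d. with mean zero and independent of the cells.*

**Lemma 8.4 (Moment Matching).** *Let $p_v$ be the law of $L$ independent signs with mean $tv$. Suppose that $tB\le\frac12$ and $\zeta:=LB^2t^2\le\frac1{20}$. For a signed measure $\Delta$ on $[-B,B]$ with total variation $|\Delta|$, write $p_\Delta=\int p_v\,\Delta(dv)$.*

1. *If $\Delta$ annihilates the polynomials of degree at most $K$, then $\|p_\Delta\|_1\le2|\Delta|\,\zeta^{(K+1)/2}$.*
2. *If $\Delta$ has total mass one and $|\Delta|\le5$, the negative part of $p_\Delta$ has mass at most $Ce^{-c/\zeta}$.*

Moment matching of this type is familiar from functional estimation (e.g., Cai and Low, 2011). We use it inside a reduction, to simulate samples without knowing the hidden parameter.

**Proposition 8.5.** *Let $\delta>0$. Suppose that*

$$n_P\le N^{2\gamma\beta+d'/2-3\delta}\qquad\text{and}\qquad n_Q\le N^{2\beta+r_j-3\delta}\quad\text{for every active }j.$$

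*For any classifier running in time polynomial in $N$, there is $c>0$ such that its worst-case risk is at least $cN^{-\beta}$ for all large $N$. This holds (a) over $\Pi$ under* H(0)*, and (b) over $\Pi_{\rm unif}$ under* H($\gamma\beta$)*.*

*Proof.* We may assume $\delta<\min\{\beta,\gamma\beta,\frac14\}$. Suppose that the worst-case risk is $o(N^{-\beta})$ along a subsequence of values of $N$ and admissible sample sizes. We construct a test that contradicts Lemma 8.3. Real constants and random draws are implemented with polynomially many bits, at a negligible cost in total variation.

**Step 1: the target function.** Put $K=\lceil4d'/\delta\rceil$, $B=k'+K$ and $V=\{-k',-k'-1,\dots,-B\}$. Lagrange interpolation gives weights $\lambda_v$ such that

$$p(1)=\sum_{v\in V}\lambda_vp(v)\qquad\text{for every polynomial }p\text{ of degree at most }K.$$

Let $\pi_0$ be uniform on $V$. Choose $q$ so large that $\epsilon_0\le\frac14$ and that

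$$\pi_\theta=(1-\theta)\pi_0+\theta\sum_{v\in V}\lambda_v\delta_v$$

is a probability measure whenever $|\theta|\le\epsilon_0$. Set $\pi_1=\delta_1$. For every $\theta\in[-\epsilon_0,\epsilon_0]\cup\{1\}$, the measure $\pi_\theta$ then has the same moments up to order $K$ as $(1-\theta)\pi_0+\theta\delta_1$.

Let $(\theta,\phi)$ have the law proportional to the following weights, where $\lambda_v^\pm$ are the positive and negative parts of $\lambda_v$ and $v\in V$:

$$1\ \text{ at }(1,1),\qquad \lambda_v^+/\epsilon_0\ \text{ at }(-\epsilon_0,v),\qquad\lambda_v^-/\epsilon_0^2\ \text{ at }(\epsilon_0^2,v).$$

Then

$$\mathbb E[\theta\,p(\phi)]=0\qquad\text{whenever }\deg p\le K.\tag{4}$$

In particular $\mathbb E\theta=0$. Write $p_*=\mathbb P(\theta=1)$, which is a positive constant.

Draw independent copies $(\theta_{j,i},\phi_{j,i})$ for all cells $i$ of all active blocks $j$. Let $i_j(x)$ be the cell containing $x_{(j)}$. With $\tau=c_0N^{-\beta}$, define

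$$f(x)=\frac\tau{k'}\sum_{j=1}^{k'}\big[\Lambda_j(x)\phi_{j,i_j(x)}-B(1-\Lambda_j(x))\big],\qquad\Theta(x)=\prod_{j=1}^{k'}\theta_{j,i_j(x)}.$$

For small $c_0$ we have $f\in\mathcal F$, and $|f|\le B\tau$.

If $\Theta(x)\ne1$, then $|\Theta(x)|\le\epsilon_0$. In that case one summand is at most $-k'$ and the others are at most $1$, so $f(x)\le-\tau/k'$. If $\Theta(x)=1$, then $f(x)>0$ exactly on the known set

$$\mathcal R=\Big\{x:\sum_j[\Lambda_j(x)-B(1-\Lambda_j(x))]>0\Big\}.$$

The *core* $\{x:\Lambda_j(x)=1\text{ for all active }j\}$ has volume $3^{-d'}$. On the core, $|f|\ge\tau/k'$ and $h^*=2\mathbb I\{\Theta=1\}-1$. So at any core point $x$,

$$\mathbb E[\Theta(x)h^*(x)]=2p_*^{k'}.\tag{5}$$

**Step 2: the design and the source.** Put $\psi=C_\gamma(B\tau)^\gamma$. Condition (2) holds as soon as $g\cdot\operatorname{sign}f\ge\psi$ wherever $f\neq0$.

In case (a), take $\nu=0$ in Lemma 8.3. The cells $I_1,\dots,I_m$ are distinct with probability tending to one, since $m^2/N^{d'}\to0$. Let $P_X=Q_X$ be uniform on their centers $x_1,\dots,x_m$, with the inactive coordinates set to zero. Let $g(x_e)=\psi G_e$, where the $G_e\sim\pi_{\Theta(x_e)}$ are independent given the preceding variables. Then $G_e=1$ if $\Theta(x_e)=1$, and $G_e\le-1$ otherwise. Thus $(P,Q)\in\Pi$.

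In case (b), take $\nu=\gamma\beta$, uniform covariates, and $g=2\psi(2\,\mathbb I_{\mathcal R}\Theta-1)$. Then $g=2\psi$ where $f>0$, and $g\le-\psi$ elsewhere. Thus $(P,Q)\in\Pi_{\rm unif}$.

Call the experiment that draws $(P,Q)$ in this way, and then draws the two samples, the *ideal experiment*. In it, the classifier errs with probability $o(1)$ at $x_1$ in case (a), by exchangeability of the cells. In case (b) it errs with probability $o(1)$ at a uniform point of the core. We next simulate this experiment from the pairs $(I_e,Z_e)$, and analyze the simulation under the planted law.

**Step 3: simulating the $Q$-data.** A target label at $x$ can be generated by first choosing an active $j$ uniformly. With probability $1-\Lambda_j(x)$, draw a sign with the known mean $-B\tau$. Otherwise draw a sign with mean $\tau\phi_{j,i_j(x)}$.

Condition on all covariates and on these choices, which are independent of the $(\theta_{j,i},\phi_{j,i})$. It remains to generate, for each $(j,i)$, a vector $W_{j,i}$ of $L_{j,i}$ signs with mean $\tau\phi_{j,i}$.

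In case (b), the set $\{i_j(x)=i\}$ has $Q_X$-mass $N^{-r_j}$. In case (a), all these masses are at most $2N^{-r_j}$ with probability tending to one, because $mN^{-r_j}\ge N^{1/4}$. By Chernoff's bound, with probability tending to one, all $(j,i)$ satisfy

$$L_{j,i}\le4n_QN^{-r_j}+\log^2N,\qquad\text{and hence}\qquad L_{j,i}B^2\tau^2\le N^{-\delta}.$$

For each $(j,i)$, the simulator independently draws $w=1$ with probability $qp_*$, and $w=-\epsilon_0$ otherwise. The identity $\mathbb E\theta=0$ shows that the latter probability is $q\,\mathbb P(\theta=\epsilon_0^2)/(q-1)$. If $w=1$, it draws $W$ from the ideal law of $W$ given $\theta=1$. Otherwise it draws $W$ from the ideal law given $\theta=\epsilon_0^2$. For the analysis we define $\theta=w\chi(\sigma_{j,i})$, which the simulator does not know.

Let $\alpha_1(y),\alpha_2(y),\alpha_3(y)$ be the ideal probabilities of the events that $W=y$ and $\theta$ equals $1,\epsilon_0^2,-\epsilon_0$, respectively. Since $\sigma_{j,i}$ is uniform, the simulated probabilities are

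$$\alpha_1(y),\qquad\alpha_2(y),\qquad\big(\alpha_1(y)+\epsilon_0^2\alpha_2(y)\big)/\epsilon_0 .$$

Only the third differs from its ideal value, and the difference is $\epsilon_0^{-1}\mathbb E[\theta\,p_\phi(y)]$. By (4) and Lemma 8.4(1), this difference has $\ell_1$ norm at most $CN^{-\delta(K+1)/2}\le CN^{-2d'}$. There are at most $k'N^{d'}$ pairs $(j,i)$. The joint law of all the $(\theta_{j,i},W_{j,i})$ is therefore simulated within total variation $o(1)$.

**Step 4: simulating the $P$-data.** Put $Z_e'=Z_e\prod_jw_{j,i_{ej}}$. Given $\sigma$, the cells and everything drawn in Step 3, the $Z'_e$ are independent. They satisfy $|Z_e'|\le1/\rho$, and their means are the values $\Theta_e$ of $\Theta$ on the cells $I_e$.

In case (b), for $e\le n_P$, draw $X_e$ uniformly from the cell $I_e$, with uniform inactive coordinates. Draw a label with mean $2\psi(2\,\mathbb I_{\mathcal R}(X_e)Z_e'-1)$. This number lies in $[-1,1]$ for small $c_0$, because $\psi/\rho\le Cc_0^\gamma$. Given the $\theta_{j,i}$, the resulting sample has exactly the ideal law.

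In case (a), draw the source covariates from $P_X$, and let $L_e$ be the number equal to $x_e$. With probability tending to one, $L_e\le2n_P/m+\log^2N$ for all $e$, so that $L_eB^2\psi^2\le N^{-\delta}$. In the notation of Lemma 8.4 with $t=\psi$, the ideal law of the labels at $x_e$, given the $\theta_{j,i}$, is $p_{\pi_{\Theta_e}}$.

For $e\ge2$, the simulator draws these labels from the normalized positive part of $p_{\Delta_e}$, where

$$\Delta_e=(1-Z_e')\pi_0+Z_e'\delta_1 .$$

This takes polynomial time, since the law depends only on the number of positive labels. As $|Z_e'|\le2$, Lemma 8.4(2) shows that taking the positive part and normalizing costs at most $C\exp(-cN^\delta)$. The conditional mean of $\Delta_e$ is $(1-\Theta_e)\pi_0+\Theta_e\delta_1$, which has the same moments up to order $K$ as $\pi_{\Theta_e}$. By Lemma 8.4(1), the error is $O(N^{-2d'})$ for each cell, and hence $o(1)$ in total.

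For $e=1$, the simulator draws the labels from $p_{\pi_0}$, without using $Z_1$. By Lemma 8.4(1) with $K=0$, this costs $O(N^{-\delta/2})$.

In the ideal experiment, the source labels are independent of the $W_{j,i}$ given the $\theta_{j,i}$ and the design. Steps 3 and 4 therefore reproduce, in both cases, the joint law of $\Theta$, the design and the two samples within total variation $o(1)$. On the exceptional design events above, the test below outputs a fair coin.

**Step 5: the test.** Run the classifier on the simulated samples, with a fixed random seed.

In case (a), let $U=Z_1'\hat h(x_1)/2\in[-1,1]$. The variable $Z_1$ was not used in the simulation. Under the null law, $\mathbb EU=o(1)$. Under the planted law, by (5),

$$\mathbb EU=\tfrac12\mathbb E[\Theta_1\hat h(x_1)]+o(1)\to p_*^{k'}.$$

In case (b), take $m'=\lceil N^{2\gamma\beta+\delta}\rceil$ unused pairs, which is possible since $n_P+m'\le m$. For each, draw $x_e$ uniformly from the core of $I_e$. Let $U$ be the average of the $Z_e'\hat h(x_e)$, clipped to $[-1,1]$. Given $\sigma$, the $w_{j,i}$ and the classifier, the average has variance at most $1/(\rho^2m')\to0$. Its conditional mean is zero under the null law, and is the mean of $\Theta\hat h$ over the core under the planted law. So $\mathbb EU$ tends to $0$ and to $2p_*^{k'}$, respectively.

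The test that accepts with probability $(1+U)/2$ has advantage bounded away from zero along the subsequence. This contradicts Lemma 8.3. ∎

**Completion of the proof.** Let $l$ be the largest element of $\{1,\dots,r-1\}$ with $T(l)<R_{\rm poly}$, and let $l=0$ if there is none. By (3),

$$T(l+1)\ge R_{\rm poly}\qquad\text{and}\qquad S(D_l)\ge R_{\rm poly}.\tag{6}$$

If $D_l=r$, then $R_{\rm stat}\ge R_{\rm poly}$, and Theorem 3.1 gives the result.

Otherwise, declare active the blocks with $r_j>l$, so that $d'=2D_l>2r$. Put $N_0=R_{\rm poly}^{-1/\beta}\in[1,n]$ and $N=\lceil n^{\epsilon/2}N_0\rceil$. For large $n$ we have $N_0\le N^{1-3\delta}$, with $\delta>0$ depending only on $\epsilon$. By (6), $n_P\le N_0^{2\gamma\beta+d'/2}$ and $n_Q\le N_0^{2\beta+l+1}$. The conditions of Proposition 8.5 therefore hold. Since $n\le N^{2/\epsilon}$, the classifier runs in time polynomial in $N$. Its risk is thus at least $cN^{-\beta}$, which exceeds $n^{-\epsilon}R_{\rm poly}$ for large $n$. ∎

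### 8.4 Proof of Theorem 6.1

For the upper bound, run Algorithm 1 with

$$\Phi(z)=\sup_{\|w\|\le1}\sum_iz_i\langle w,X_i\rangle_+ .$$

By the contraction principle, $\mathbb E\Phi(\varepsilon)\le\sqrt{n_P}$. Lemma 8.1, with $W=1$ and $\xi_\pm$ the positive and negative parts of $f$, gives

$$\mathbb E\int|f|^{1+\gamma}\,\mathbb I\{\hat h_P\ne h^*\}\,dP_X\le Cn_P^{-1/2}.$$

By $Q_X\le C_0P_X$ and Jensen's inequality, $\mathbb E\,\mathcal E_Q(\hat h_P)\le Cn_P^{-1/(2\gamma+2)}$. The case $P=Q$, $\gamma=C_\gamma=1$ gives $Cn_Q^{-1/4}$.

For the minimax lower bound, take the uniform distribution on $N=\lceil(n_P^{2/(\gamma+1)}+n_Q)^{1/2}\rceil\le n$ basis vectors. On these vectors let $f=\pm\tau$ with $\tau=cN^{-1/2}$, and let $g=\pm C_\gamma\tau^\gamma$ with the same signs. Changing one sign gives a divergence of at most $C(n_P\tau^{2\gamma}+n_Q\tau^2)/N\le\frac12$. Assouad's lemma gives a lower bound of order $\tau$.

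For the computational bound, assume $\epsilon<\frac14$ and put $N=\lceil n^\epsilon(1+n_Q)^{1/2}\rceil$. Use construction (a) of Proposition 8.5 with $\beta=\frac12$ and with $d'\ge2/\epsilon+2$ blocks of size one. Its conditions hold with $3\delta=2\epsilon$, and $d'N\le n$ for large $n$.

Map the center of the cell $(i_1,\dots,i_{d'})$ to the unit vector $d'^{-1/2}\sum_j\mathbf e_{(j,i_j)}\in\mathbb R^{d'N}$. On these vectors $f=\langle w,\cdot\rangle$, where $w_{(j,i)}=\tau\phi_{j,i}/\sqrt{d'}$. For small $c_0$ we have $\|w\|^2\le NB^2\tau^2\le1$. So the hard pairs belong to $\Pi_{\rm lin}$, and the risk is at least $cN^{-1/2}\ge n^{-\epsilon}(1+n_Q)^{-1/4}$ for large $n$. ∎

## Supplement: Proofs of the Auxiliary Lemmas

### S.1 Proof of Lemma 8.1

Consider the recursion of Algorithm 1 run for all $n_P$ steps on the original sample. By convexity, for $|v|\le1$,

$$\Phi_i(z_{<i},v)\le\Phi_{i-1}(z_{<i})+a_i(z)\,v .$$

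The choice of $p_i$ makes $\hat a_i^+z_i^++\hat a_i^-z_i^-=0$. Hence the expectation of $\Phi_i(z^+_{\le i})+\Phi_i(z^-_{\le i})$ increases by at most $2/n_P$ at each step. It follows that $\mathbb E[\Phi(z^+)+\Phi(z^-)]\le2A+2$, and so

$$\mathbb E\sum_iY_i\big[(1-p_i)\xi_+(X_i)-p_i\,\xi_-(X_i)\big]\le2W(A+1).$$

Since $p_i$ depends only on the covariates, the earlier labels and independent randomness, $Y_i$ can be replaced by $g(X_i)$. Finally, replacing $X_I$ by an independent draw from $P_X$ does not change the joint law of $(X_I,p_I)$. Dividing by $n_P$ gives the claim. ∎

### S.2 Proof of Lemma 8.2

A pseudo-moment vector has unit Gram vectors $v_A$, $|A|\le2$, with $\langle v_A,v_{A'}\rangle=y_{A\triangle A'}$. Put $\Delta=m/H\ge1$. Call the index $i$ *heavy* if the pair $(a_i,b_i)$ or the pair $(a_i,c_i)$ occurs more than $\Delta$ times, and *light* otherwise.

*Heavy indices.* At most $H$ pairs $(a,b)$ occur more than $\Delta$ times. The indices with such a pair contribute $\sum_i\varepsilon_i\langle v_{a_ib_i},v_{c_i}\rangle$. By Grothendieck's inequality, this is at most a constant times the maximum of the same bilinear form over scalar signs. There are at most $2^{2H}$ sign patterns, so the expected maximum is $O(\sqrt{mH})$. The remaining heavy indices are treated in the same way.

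*Light indices.* Split them into at most $2M_1$ groups $G$, each with a common value of $a_i$ and with size at most $\lceil m/M_1\rceil$. By the Cauchy–Schwarz inequality, the square of their contribution is at most

$$2M_1\sum_G\Big\|\sum_{i\in G}\varepsilon_iv_{b_ic_i}\Big\|^2\le2M_1\Big(m+\sum_G\sum_{i\ne i'\in G}\varepsilon_i\varepsilon_{i'}\langle v_{b_ic_{i'}},v_{c_ib_{i'}}\rangle\Big).\tag{7}$$

Here we used $\langle v_{bc},v_{b'c'}\rangle=\langle v_{bc'},v_{cb'}\rangle$.

Let $\deg_G(b)$ and $\deg_G(c)$ count occurrences within $G$. These counts are at most $\Delta$. With $E_{bc}$ the matrix units, put

$$\mathbf M=\sum_G\sum_{i\ne i'\in G}\varepsilon_i\varepsilon_{i'}\,E_{b_ic_i}\otimes E_{c_{i'}b_{i'}} .$$

Let $\Gamma$ and $\Gamma'$ be the diagonal matrices, indexed by the rows and by the columns of $\mathbf M$, whose entry at a pair consisting of $b$ and $c$ is $\Delta^2+\sum_G\deg_G(b)\deg_G(c)$. Both have trace at most

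$$M_2M_3\Delta^2+\sum_G|G|^2\le3m^2/M_1 .$$

Since the $v_A$ are unit vectors, the double sum in (7) is at most $(3m^2/M_1)\,\|\Gamma^{-1/2}\mathbf M\,\Gamma'^{-1/2}\|$.

The decoupling inequality (Foucart and Rauhut, 2013, Theorem 8.11) bounds the expected norm of an off-diagonal quadratic form in independent signs by four times that of the bilinear form in two independent copies, with arbitrary diagonal terms. So the expectation of the last norm is at most $4\,\mathbb E\|\sum_G\mathbf S_G\|$, where

$$\mathbf S_G=\Gamma^{-1/2}(\mathbf T_G\otimes\mathbf T_G'^{\top})\Gamma'^{-1/2},\qquad\mathbf T_G=\sum_{i\in G}\varepsilon_iE_{b_ic_i},$$

and $\mathbf T_G'$ is an independent copy of $\mathbf T_G$. The $\mathbf S_G$ are independent and centered.

We have $\mathbb E\,\mathbf T_G\mathbf T_G^\top=\operatorname{diag}(\deg_G(b))$ and $\mathbb E\,\mathbf T_G^\top\mathbf T_G=\operatorname{diag}(\deg_G(c))$. Together with $\Gamma,\Gamma'\succeq\Delta^2I$, this gives

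$$\sum_G\mathbb E\,\mathbf S_G\mathbf S_G^\top\preceq\Delta^{-2}I,\qquad\sum_G\mathbb E\,\mathbf S_G^\top\mathbf S_G\preceq\Delta^{-2}I .$$

The tail bound for matrix Rademacher series (Tropp, 2015, Theorem 4.1.1) gives $\mathbb P(\|\mathbf T_G\|\ge t)\le2me^{-t^2/(2\Delta)}$. Since $\|\mathbf S_G\|\le\Delta^{-2}\|\mathbf T_G\|\|\mathbf T_G'\|$, it follows that $\mathbb E\max_G\|\mathbf S_G\|^2\le C\Delta^{-2}\log^2m$.

Theorem I of Tropp (2016) applies to independent centered matrices whose dimensions sum to $p$. If both variance sums have norm at most $v$, it bounds the expected norm of the sum by $C\sqrt{v\log p}+C(\log p)(\mathbb E\max_G\|\mathbf S_G\|^2)^{1/2}$. Here this is at most $C\Delta^{-1}\log^2m$.

The expectation of the maximum of (7) is therefore at most $2M_1m+Cm^2\Delta^{-1}\log^2m\le CmH\log^2m$. Jensen's inequality completes the proof. ∎

### S.3 Proof of Lemma 8.3

Start from $(d'N)^{d'/2+2\nu-\delta/2}$ equations in $d'N$ unknowns. Arrange the unknowns in $d'$ rows of length $N$, one row for each active coordinate. Keep the equations that involve one unknown from each row and whose coefficients are constant within each block. Each equation is kept with constant probability, so at least $m$ remain with probability tending to one. A retained equation determines a uniform cell $(i_1,\dots,i_{k'})$ and independent uniform nonzero block coefficients $u_1,\dots,u_{k'}$.

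Draw independent uniform masks $\mu_{j,i}\in\mathbb F_q$, and add $\sum_ju_j\mu_{j,i_j}$ to the right-hand side. Call the result $b$. Let $\sigma_{j,i}$ be $\mu_{j,i}$ plus the sum of the $r_j$ unknowns indexed by $i$. The $\sigma_{j,i}$ are independent and uniform. Moreover $b=\sum_ju_j\sigma_{j,i_j}$ with probability $\rho$, and $b$ is uniform otherwise.

Put $Z=\chi(b)/\rho$. The function $\chi(v)$ is the average of $e^{2\pi\mathrm i\,tv/q}$ over $t\ne0$. Averaging over the $u_j$ therefore gives $\mathbb E[Z\mid\sigma,i_1,\dots,i_{k'}]=\prod_j\chi(\sigma_{j,i_j})$. With bias zero, $b$ is uniform and independent of the cell, so $Z$ has mean zero. A test between the two resulting laws would contradict H($\nu$). ∎

### S.4 Proof of Lemma 8.4

With respect to the uniform law on $\{-1,1\}^L$, the density of $p_v$ is $\ell_v(y)=\prod_i(1+tvy_i)$. Its squared $L_2$ norm is at most $e^\zeta$.

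For the first claim, expand the product and use the orthonormality of the monomials. The squared $L_2$ norm of the density of $p_\Delta$ is

$$\sum_{a>K}\binom La t^{2a}\Big(\int v^a\,\Delta(dv)\Big)^2\le|\Delta|^2\sum_{a>K}\frac{\zeta^a}{a!}\le4|\Delta|^2\zeta^{K+1}.$$

The $L_1$ norm is at most the $L_2$ norm.

For the second claim, the density $1+\int(\ell_v-1)\,\Delta(dv)$ can be negative only if $|\ell_v-1|>\frac15$ for some $v$. Since $|\log\ell_v|\le Bt|\sum_iy_i|+\zeta$, this forces $Bt|\sum_iy_i|\ge\frac1{10}$. By Hoeffding's inequality, that event has uniform probability at most $2e^{-1/(200\zeta)}$. The density has $L_2$ norm at most $5e^{\zeta/2}$, so the Cauchy–Schwarz inequality gives the bound. ∎
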